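\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Real and Complex Cyclotomic Coincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\Phi_m(z)=\Phi_n(z)$, where $m\ne n$ and $z\ne0$. Pomerance and Rubinstein-Salzedo proved that $\frac12<|z|\le2$ if $z$ is real, and conjectured that $1/\sqrt2<|z|\le\sqrt2$ if it is not. We replace $\frac12$ by the optimal constant $0.5195\cdots$. For nonreal $z$ we prove the conjectured lower bound and disprove the conjectured upper bound. All counterexamples come from one explicit family, and the true supremum lies between $1.421$ and $1.423$.
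\end{abstract}

\maketitle

\section{Introduction}

Write $\Phi_n$ for the $n$th cyclotomic polynomial. Pomerance and Rubinstein-Salzedo \cite{PRS} showed that, apart from $\Phi_2(2)=\Phi_6(2)$, the nonzero real roots of $\Phi_m-\Phi_n$ satisfy $\frac12<|x|<2$. We sharpen this and extend it to all complex roots. Let $\rho=0.5195\cdots$ be the least positive solution of
\[
(1+x^2)\prod_{d\ge1}(1-x^d)^{\mu(d)}=1.
\]
Call a pair \emph{exceptional} if it is $\{3h,3p\}$ or $\{6h,6p\}$, where $p$ is prime, $\gcd(h,6)=1$, $\mu(h)=1$, and $\phi(h)=p+1$.

\begin{thm}\label{thm:main}
Let $m\ne n$ be positive integers, and let $z\ne0$ satisfy $\Phi_m(z)=\Phi_n(z)$.
\begin{itemize}
\item[(a)] If $z$ is real, then $|z|>\rho$. The constant $\rho$ is best possible.
\item[(b)] If $z$ is not real, then $1/\sqrt2<|z|<1.423$. The polynomial $\Phi_{273}-\Phi_{213}$ has a nonreal root of modulus greater than $1.421$.
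\item[(c)] If $z$ is not real and $\{m,n\}$ is not exceptional, then $|z|\le\sqrt2$. Equality is attained precisely for the pairs $\{1,3\}$, $\{1,4\}$, $\{1,5\}$, $\{1,6\}$.
\end{itemize}
\end{thm}

Combined with the real upper bound of \cite{PRS}, this gives $\rho<|z|<2$ for every nonzero complex coincidence other than $\Phi_2(2)=\Phi_6(2)$.

Part (a) answers the question in \cite[\S7]{PRS} of whether $\frac12$ is optimal. Parts (b) and (c) settle \cite[Conjecture 7.2]{PRS}, which predicts $1/\sqrt2<|z|\le\sqrt2$ for all nonreal roots. We also disprove their Conjecture 7.3; see Proposition \ref{prop:coprime}.

The closest earlier work is \cite{PRS}, whose theorem proved the ordering conjecture of Glasby \cite{Gla}. From it we take the idea of comparing the logarithms of the product formulas term by term. Our examples also modify theirs: products of the first few primes appear in \cite[\S7]{PRS}, as do the pairs $\{h,p\}$ with $h$ a product of two primes. Excluding zeros of a family of power series by a separating line is a familiar device; compare \cite{BBBP}. The decimals in the proofs come from explicit elementary functions and rapidly convergent series, and can be checked with a calculator.

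\section{Background on cyclotomic polynomials}

Let $\rad(n)$ be the product of the primes dividing $n$, and put $q(n)=n/\rad(n)$. For $|v|<1$ and $\eps=\pm1$, let $\ell(v)=-\log(1-v)$ and $\ell_\eps(v)=\eps\ell(\eps v)$, so that $\ell_-(v)=\log(1+v)$. For squarefree $a$, with $\eps=(-1)^{a-1}$, define
\begin{equation}\label{eq:L}
L_a(v)=\sum_{d\mid a}\mu(d)\ell(v^d)=\sum_{\substack{d\mid a\\ d\text{ odd}}}\mu(d)\ell_\eps(v^d)
=\sum_{j\ge1}\frac{v^j}j\prod_{p\mid\gcd(a,j)}(1-p).
\end{equation}
In general put $L_n(v)=L_{\rad(n)}(v^{q(n)})$. The usual product formula gives
\begin{equation}\label{eq:Phi}
\Phi_1=-\exp(-L_1),\qquad \Phi_n=\exp\bigl(-\mu(\rad(n))L_n\bigr)\quad(n>1).
\end{equation}
Also $\Phi_n(z)=z^{\phi(n)}\Phi_n(1/z)$ for $n>1$. Let $n^*$ be $2n$, $n/2$, or $n$ according as $n$ is odd, twice an odd number, or a multiple of $4$. Then
\begin{equation}\label{eq:sym}
L_n(-v)=(-1)^{q(n)}L_{n^*}(v),\qquad\text{and}\qquad \Phi_n(-z)=\Phi_{n^*}(z)\ \text{ for } n\ge3.
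\end{equation}
By \eqref{eq:L}, for squarefree $a$ the series $L_a(v)/v-1$ is majorized coefficientwise by
\[
B(v)=\sum_{j\ge2}\frac{\phi(\rad(j))}jv^{j-1}=\tfrac12v+\tfrac23v^2+\tfrac14v^3+\tfrac45v^4+\cdots.
\]

Throughout, $r=1/\sqrt2$ and $D=\{|v|\le r\}$, and $O^*(\beta)$ is a quantity of modulus at most $\beta$. We have
\begin{equation}\label{eq:B}
B(r^2)<.527,\quad B(r^3)<.289,\quad B(r^4)<.175,\quad B(r^5)<.112.
\end{equation}
With $e_d=\ell(r^d)-r^d$, we also have
\begin{equation}\label{eq:e}
e_3<.0828,\quad e_5<.01776,\quad e_6<.0086,\quad e_7<.00416,\quad
\sum_{\substack{d\ge11\\ d\text{ odd}}}\ell(r^d)<.04453.
\end{equation}
Summing the terms of \eqref{eq:L} with odd $d\ge5$, and in the second formula those with odd $d\ge3$, we find that on $D$
\begin{equation}\label{eq:tail}
L_a=L_{\gcd(a,6)}+O^*(.332)\ \text{ if }q(a)=1,\qquad L_n=L_4+O^*(.174)\ \text{ if }q(n)=2.
\end{equation}

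We use one result from \cite{PRS}.

\begin{prop}[{\cite[Proposition 4.4]{PRS}}]\label{prop:PRS}
If $|z|\ge2$, then $\frac12\le|\Phi_n(z)/z^{\phi(n)}|<2$. Equality requires $(n,z)=(1,2)$ or $(2,-2)$.
\end{prop}

\section{Real coincidences}

Let $L_\infty(x)=\sum_{d\ge1}\mu(d)\ell(x^d)$ and
\[
f(x)=L_\infty(x)-\log(1+x^2)=x-\tfrac32x^2-\tfrac23x^3+\tfrac14x^4+\cdots.
\]
The later coefficients lie in $[-1,1]$, so for $0<x\le.52$,
\[
(f(x)/x)'\le-\tfrac32-\tfrac43x+\tfrac34x^2+\sum_{k\ge4}kx^{k-1}<0.
\]
Since $f(.5195)>0>f(.5196)$, we have $f>0$ on $(0,\rho)$ and $f<0$ on $(\rho,.52]$.

\begin{thm}\label{thm:real}
If $m\ne n$ and $x$ is real with $0<|x|\le\rho$, then $|L_m(x)|\ne|L_n(x)|$.
\end{thm}

\begin{proof}
By \eqref{eq:sym} we may take $x>0$. For squarefree $a$ and $0<y\le.52$,
\begin{equation}\label{eq:pos}
L_a(y)\ge y\Bigl(1-\frac y2-\frac{y^2}{1-y}\Bigr)>0.
\end{equation}
Hence $L_{ap}(y)=L_a(y)-L_a(y^p)<L_a(y)$ for primes $p\nmid a$. It follows that $L_\infty(y)<L_a(y)\le\ell(y)$, and that $L_a(y)\le\log(1+y)$ for even $a$. Put $s=q(m)\le t=q(n)$ and $y=x^s$.

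If $s=t$, let $p$ be the least prime dividing exactly one of $m,n$. Then $L_m(x)-L_n(x)$ is $\pm\ell(y^p)$ plus terms $\pm\ell(y^d)$ with distinct squarefree $d>p$. We have $\ell(y^d)\le y^{d-p}\ell(y^p)$, and one of $p+1,p+2,p+3$ is a multiple of $4$. As $y/(1-y)-y^3<1$, the first term dominates.

If $2\le s<t$, then $y<.271$, and \eqref{eq:pos} gives $L_m(x)>.76y>\ell(.52y)\ge L_n(x)$.

If $1=s<t$, then $L_n(x)\le\log(1+x^2)$. For $t=2$ this is because $n$ is even, and for $t\ge3$ because $\ell(x^3)<\log(1+x^2)$. Thus $L_m(x)-L_n(x)>f(x)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The bound follows from \eqref{eq:Phi} and Theorem \ref{thm:real}. Let $m$ be the product of the first $2j+1$ primes. Then $\log(\Phi_m/\Phi_4)=L_m-L_4$ is positive at $\rho$ and tends to $f$ as $j\to\infty$. So for any $x\in(\rho,.52]$ it has a zero in $(\rho,x)$ once $j$ is large.
\end{proof}

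\section{An inequality}

The functions we study may have real zeros close to the boundary of $D$. The next lemma allows us to ignore them.

\begin{lemma}\label{lem:wind}
Let $H$ be holomorphic near $D$, with real Taylor coefficients and $H(0)>0$. If $H(w)\notin(-\infty,0]$ for all nonreal $w$ with $|w|=r$, then $H$ has no nonreal zero in $D$.
\end{lemma}

\begin{proof}
A nonreal zero would be interior. Adding a small positive constant to $H$ preserves both the hypothesis and the existence of such a zero, so assume $H(\pm r)\ne0$. The number of zeros in $D$ is $1/\pi$ times the change of $\arg H$ along the upper semicircle. The principal argument is continuous on the open semicircle, so this number is at most the number of negative values among $H(r),H(-r)$. Each negative value already accounts for a real zero.
\end{proof}

We shall often take $H=G/A$. The condition at $w$ then holds if $|G(w)-A(w)|<|A(w)|$, or if some real-linear functional on $\mathbb C$ is positive at both $G(w)$ and $A(w)$.

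From here to the end of Section \ref{sec:large} we write
\[
w=r\zeta,\qquad \zeta=e^{i\theta},\qquad c=\cos\theta,\qquad x=\sqrt2\,c,
\]
and functions are evaluated at $w$ unless stated otherwise. Ranges for $\theta$ are given in degrees, but as a number $\theta$ is in radians. We record that
\begin{equation}\label{eq:re}
\begin{gathered}
e^{-2\re L_1}=\tfrac32-x,\qquad e^{2\re L_2}=\tfrac32+x,\qquad e^{2\re L_4}=x^2+\tfrac14,\\
e^{2\re L_3}=x^2+\tfrac32x+\tfrac34,\qquad e^{-2\re L_6}=x^2-\tfrac32x+\tfrac34,
\end{gathered}
\end{equation}
and that
\begin{equation}\label{eq:int}
\ell_\eps(w^d)=\int_0^{r^d}\frac{\zeta^d-\eps\tau}{|1-\eps\tau\zeta^d|^2}\,d\tau,\qquad
\int_0^{r^d}\frac{d\tau}{|1-\eps\tau\zeta^d|^2}\le\frac{r^d}{1-r^d}.
\end{equation}
In particular $\re(\ell(w^d)/\zeta^d)=R_d(\cos d\theta)$, where
\[
R_d(C)=\int_0^{r^d}\frac{1-C\tau}{1-2C\tau+\tau^2}\,d\tau .
\]
This function is increasing and convex, with $R_d(-1)=\log(1+r^d)$, $R_d(0)=\arctan r^d$, and $R_d'(0)=(2^d+1)^{-1}-\frac12\log(1+2^{-d})$.

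We also use the functionals
\[
J_\gamma(Z)=\sin\gamma\theta\,\re Z-\cos\gamma\theta\,\im Z,\qquad J_\gamma(\zeta^j)=\sin(\gamma-j)\theta,
\]
together with the inequality $|\sin\lambda\psi|\le\lambda\sin\psi$ for $\lambda\ge1$ and $0\le\psi\le\pi/2$. The \emph{cost} of a term is the amount by which it can lower the functional under consideration.

\begin{prop}\label{prop:ineq}
Let $\Lambda(Z)=J_3(Z)/\sin2\theta$ for $0<\theta\le45\dg$, and $\Lambda(Z)=\re(Z/\zeta)$ for $45\dg<\theta\le90\dg$. Thus $\Lambda(w)=r$. If $a$ is squarefree, then $\Lambda(L_a+L_n)>0$ for every $n$, and $\Lambda(L_a-L_n)>0$ whenever $q(n)\ge3$.
\end{prop}

\begin{proof}
First let $\theta\le45\dg$. Then $c\le\Lambda(1)\le\frac32$, and
\[
\Lambda(\zeta^2)=-\Lambda(\zeta^4)=\frac1{2c},\quad \Lambda(\zeta^3)=0,\quad \Lambda(\zeta^5)=-1,\quad \Lambda(\zeta^6)=-\Lambda(1),\quad \Lambda(\zeta^7)\le0.
\]
Moreover $|\Lambda(\zeta^j)|\le(j-3)/2$ for $j\ge5$. The power series gives $\Lambda(\ell(w))>r-\sum_{j\ge5}r^j\frac{j-3}{2j}>.54$, and \eqref{eq:int} gives $\Lambda(\ell_-(w))\ge R_1(-c)>.534$. We bound the cost of each other term $\mu(d)\ell_\eps(w^d)$ of $L_a$ by \eqref{eq:int}.

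For $d=3$ we have $\Lambda(1)/|1+\tau\zeta^3|^2\le\frac32$, since the denominator is at least $1$ for $\theta\le30\dg$ and at least $\sin^23\theta$ always. So this term costs at most $\frac3{32}$. The term $d=5$ costs nothing, and $d=7$ costs less than $.008$. For $d=2N+3\ge11$,
\[
-N\le\Lambda(\zeta^d)=-\frac{\sin2N\theta}{\sin2\theta}\le\frac1{\sin(\pi/N)}<.354N.
\]
The cost is therefore at most $\frac{r^d}{1-r^d}(\nu N+\frac32r^d)$, where $\nu=.354$ if $\mu(d)=-1$ and $\nu=1$ if $\mu(d)=1$. These costs sum to less than $.107$. Hence $\Lambda(L_a)>.32$.

If $t=q(n)\ge3$, then
\[
|\Lambda(L_n)|\le\sum_{j\ge1}\frac{\phi(\rad(j))}jr^{tj}|\Lambda(\zeta^{tj})|<.32,
\]
the largest of the resulting bounds being $.3164$, for $t=4$. If $q(n)=2$, the terms $\ell_-(w^2)$ and $-\ell_-(w^6)$ of $L_n$ cost nothing by \eqref{eq:int}, and the others cost less than $.2$. This finishes the range $\theta\le45\dg$.

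For the other range, we first note that
\begin{equation}\label{eq:411}
|L_n|<.411\qquad\text{if } q(n)\ge3.
\end{equation}
For $q(n)\ge4$ this follows from \eqref{eq:B}. For $q(n)=3$ we have $L_n=v(1\pm\frac12v-\frac23v^2+O^*(.029))$ with $v=w^3$, and the quadratic has maximum modulus $\frac{13}{12}\sqrt{35/32}<1.133$ on $|v|=r^3$. If $q(n)=2$, then $\Lambda(L_n)\ge-.174$ by \eqref{eq:tail} and \eqref{eq:int}. By \eqref{eq:sym}, it now suffices to prove
\[
\re(L_a/\zeta)>.412\qquad(a\text{ odd},\ 45\dg\le\theta\le135\dg).
\]

Put $f_d=\re(\ell(w^d)/\zeta)=r^d\cos(d-1)\theta+O^*(e_d)$ and $y=\cos2\theta\le0$. The terms with $d\ge11$ cost less than $.045$. Each of $f_3$, $f_7$, and $f_3+f_7$ is less than $.093$, since $r^3\cos2\theta+r^7\cos6\theta=r^7(y+4y^3)\le0$. So if $5\nmid a$ or $f_5\le0$, we obtain the lower bound $R_1(-r)-.138>.413$.

Otherwise $5\mid a$ and $|\theta-90\dg|<24\dg$, so that $f_3<0$ and $|c|<.41$. If $7\mid a$, it is enough that $f_1>R_1(\cos114\dg)>.573$ and
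\[
f_5+f_7\le r^7(4y^3+4y^2-3y-2)+e_5+e_7<.114.
\]
If $7\nmid a$, use $f_1\ge R_1(0)+R_1'(0)c$ and $f_5\le r^5\cos4\theta+\frac1{64}\cos9\theta+.00214$. As $|\cos9\theta-9c|\le120|c|^3$, we get
\[
f_1-f_5\ge.4365-.0101|c|+c^2\bigl(\sqrt2(1-c^2)-\tfrac{15}8|c|\bigr).
\]
For $|c|\ge.15$ this exceeds $.457$, which suffices. For $|c|\le.15$ it exceeds $.436$. In that range $\cos10\theta\le0$, so the terms with $d\ge11$ cost less than $.045-r^{11}<.023$.
\end{proof}

\section{Small nonreal coincidences}

\begin{thm}\label{thm:small}
If $m\ne n$, then neither of the functions $G=L_m\pm L_n$ has a nonreal zero in $D$.
\end{thm}

\begin{proof}
Put $s=q(m)\le t=q(n)$. If $e=\gcd(s,t)>1$, then $G(v)=(L_{m/e}\pm L_{n/e})(v^e)$ with $|v^e|\le\frac12$. The result then follows from the coprime case and Theorem \ref{thm:real}. So let $\gcd(s,t)=1$.

If $s=1$ and $t\ge3$, or if $s=t=1$ and the sign is $+$, then Lemma \ref{lem:wind} applies to $G(v)/v$ by Proposition \ref{prop:ineq} and \eqref{eq:sym}. The cases that remain are:
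\begin{itemize}
\item $s=t=1$, the sign is $-$, and $m,n$ have the same parity,
\item $s=t=1$, the sign is $-$, and $m,n$ have opposite parity,
\item $s=1$ and $t=2$,
\item $2\le s<t$.
\end{itemize}

\smallskip\noindent\emph{First case.}
By \eqref{eq:sym} we take $m,n$ odd. Let $p$ be the least prime dividing exactly one of them. Up to sign, $G=A+T$, where $A=\ell(w^p)$ and $T$ is a sum of terms $\pm\ell(w^d)$ with distinct odd $d>p$. We apply Lemma \ref{lem:wind} to $G/A$. If $p\ge5$, the multiple of $3$ among $p+2,p+4$ does not occur in $T$. Thus $|T|\le\frac34r^p/(1-r^7)<\log(1+r^p)\le|A|$.

Let $p=3$. If $\cos3\theta\ge0$, then $|A|\ge R_3(0)>.339>|T|$. In general $\re(A/\zeta^3)\ge R_3(-1)>.302$, while
\[
|\re(T/\zeta^3)|\le r^5|\cos2\theta|+r^7|\cos4\theta|+.0665.
\]
The right side is less than $.301$ unless $\theta$ is within $10\dg$ of a multiple of $90\dg$. This leaves two arcs. On $[80\dg,90\dg]$ we have $\cos3\theta\ge-3c$, so by convexity
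\[
\re(A/\zeta^3)\ge.3398-.157c>.3317-1.03c^2\ge|\re(T/\zeta^3)|.
\]
On $[170\dg,180\dg]$ we have $|1-\tau\zeta^5|\ge1+.64\tau$ and $|1-\tau\zeta^7|\ge1$ for $\tau\ge0$. Hence $|T|\le\log(1+.64r^5)/.64+r^7+.0446<.301<|A|$.

\smallskip\noindent\emph{Second case.}
Taking $m$ odd, we have
\[
G=A+T,\qquad A=\ell(w^2)-P_3,\qquad T=\sum_{d\ge5,\ d\text{ odd}}\mu(d)P_d,
\]
where each $P_d$ is $0$, $\ell(\pm w^d)$, or $\ell(w^{2d})$. In $D$, the function $A$ vanishes only at the origin, and we again use $G/A$. Always $|T|<.332$. Furthermore,
\begin{equation}\label{eq:T}
|T|<.25\qquad\text{or}\qquad T=\pm w^5\pm w^7+O^*(.0665).
\end{equation}
If $P_3=0$, then $|A|\ge\log\frac32>|T|$.

If $P_3=\ell(w^6)$, we may take $\theta\le90\dg$ by symmetry. We have
\[
\re(A/\zeta^2)\ge R_2(\cos2\theta)-\tfrac18\cos4\theta-e_6.
\]
This exceeds $.334$ on $[0,15\dg]$, where $R_2\ge\frac12$, and on $[15\dg,75\dg]$, where $\cos4\theta\le\frac12$. On $[75\dg,90\dg]$ we have $|\ell(w^6)|\le\frac18$ and $|\cos3\theta|\le r$. There \eqref{eq:T} gives $|\re(T/\zeta^2)|<.28<\log\frac32-\frac18\le\re(A/\zeta^2)$.

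By symmetry it remains to treat $P_3=\ell(w^3)$. Then $A=2\operatorname{artanh}\xi$, where
\[
\xi=\frac{w^2}{2+2w+w^2},\qquad |\xi|=\frac1{2\sqrt Q},\qquad Q=2x^2+5x+\tfrac{17}4.
\]
Since $\re(A/\xi)=2\int_0^1\re(1-\tau^2\xi^2)^{-1}d\tau$, we have $|A|\ge2\arctan|\xi|$. On the ranges $x\le r$, $r\le x\le.9$, and $.9\le x\le1.1$, this gives $|A|>.334$, $.308$, and $.284$, respectively. By \eqref{eq:T}, $|T|\le r^5(\frac54+|x^2-1|)^{1/2}+.0665$, which is less than $.301$ and $.281$ on the last two ranges. So $|T|<|A|$ for $x\le1.1$.

If $x>1.1$, then $\theta<39\dg$, and we use $J_5$. Applying $|J_5(\zeta^j)|\le\min(|j-5|\theta,1)$ to each monomial, we find that $P_5$, $P_7$, and the later terms together cost at most
\[
\min(.164\theta,.032),\qquad\min(.217\theta,.093),\qquad\min(.36\theta,.045),
\]
respectively. Since $|\xi|<.1434$ and $0\le\arg\xi\le2\theta$, the series for $A-2\xi$ costs at most $\min(.013\theta,.002)$. So it suffices to show that $J_5(2\xi)>\min(.76\theta,.172)$. Now
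\[
J_5(2\xi)=S(\theta)/Q,\qquad S(\theta)=2\sin3\theta+\sqrt2\sin4\theta+\tfrac12\sin5\theta.
\]
The function $S$ is concave on $[0,39\dg]$, and it exceeds $3.12$, $2.73$, $2.22$ at $15\dg$, $36\dg$, $39\dg$. Also $Q<15.33$ throughout, and $Q<12.6$ for $\theta\ge36\dg$. Thus $S/Q>.77\theta$ on $(0,15\dg]$ and $S/Q>.176$ on $[15\dg,39\dg]$.

\smallskip\noindent\emph{Third case.}
By \eqref{eq:sym} we may take $G=L_m-L_n$. Put $g=\gcd(m,6)$, $\eps=(-1)^{m-1}$, and $A_g=L_g-L_4$. Then
\begin{equation}\label{eq:third}
G=A_g-\sum_{d=5,7,11}\delta_d\ell_\eps(w^d)+\sum_{d=6,10}\delta_d\ell_-(w^d)+E,
\end{equation}
with $\delta_d\in\{0,1\}$ and $|E|<.031$. We claim that for $0<\theta<180\dg$ some functional, depending only on $g$ and $\theta$, is positive at every such $G$. This includes $G=A_g$. For $\theta\ge90\dg$ the claim follows from Proposition \ref{prop:ineq}, as $-G(-v)=L_{m^*}(v)+L_n(v)$.

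For $g=2$ and $\theta\le18\dg$, use $J_5/\sin5\theta$. Here $\im A_2\le0$, so the value at $A_2$ is at least $\re A_2>.129$. By \eqref{eq:int}, the terms with exponents $7,11,13$ cost nothing. Those with exponents $5,6,10,14$ cost at most $\frac1{64}$, $\frac17\sin18\dg$, $\frac1{31}$, $\frac{1.8}{127}$. Any other exponent $d$ is $17$, $19$, or at least $22$, and costs at most $\frac{r^d}{1-r^d}(\frac{d-5}5+r^d)$. These last costs sum to less than $.018$, so the total cost is less than $.125$.

\begin{table}[ht]
\small
\begin{tabular}{ccc|r|rrrrrr}
$g$&$\theta$ (degrees)&functional&main&$5$&$7$&$11$&$6$&$10$&$E$\\ \hline
1, 3&0--15&$\re$&386&195&93&23&0&28&31\\
1, 3&15--27&$\re$&386&32&0&23&134&32&31\\
2&18--21&$\re$&161&16&0&0&71&32&31\\
2&21--24&$\re$&173&0&0&0&104&28&31\\
2&24--27&$\re$&187&0&0&11&126&16&31\\
1, 2, 3&27--36&$\re$&203&0&0&23&134&0&31\\
6&0--6&$-\re$&52&0&0&0&$*$&31&20\\
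6&6--8&$-\re$&52&0&0&0&$*$&16&31\\
6&8--11&$-\re$&52&0&0&12&$*$&6&31\\
6&11--17&$-\im$&195&0&0&3&126&32&31\\
6&17--36&$-\im$&293&0&89&23&126&6&31\\
all&36--45&$\re$&226&0&63&23&104&0&31\\
all&45--54&$\re$&226&16&93&23&0&32&31\\
1&54--69&$\re(\cdot/\zeta)$&267&37&93&23&9&32&31\\
2, 3, 6&54--69&$\re$&453&195&93&23&0&32&31\\
all&69--75&$\re$&343&195&0&23&0&32&31\\
all&75--90&$\re$&415&186&4&23&134&32&31
\end{tabular}
\medskip
\caption{A lower bound for the main term of \eqref{eq:third} and upper bounds for the costs of the other terms, in units of $10^{-3}$.}
\label{tab:third}
\end{table}

Table \ref{tab:third} covers the rest of $0\le\theta\le90\dg$: in each row the main term exceeds the sum of the costs. The entries are obtained as follows.
\begin{itemize}
\item For $\re$, the main term comes from \eqref{eq:re}. For $\pm\re$, the costs come from $\re\ell_\eps(w^d)=-\frac\eps2\log(1-2\eps r^d\cos d\theta+r^{2d})$, which increases with $\cos d\theta$.
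\item In the starred rows the main term includes $\delta_6\ell_-(w^6)$, whose real part is nonnegative. With $u=1-\cos2\theta<.073$, we have
\[
|1-w^2+w^4|^2=\tfrac9{16}-\tfrac34u+u^2<.9(.628-.47u)<.9|1-w+w^2|^2.
\]
So the main term exceeds $-\frac12\log.9>.052$. For $\theta\le6\dg$, the term of $E$ with exponent $13$ costs nothing.
\item For $-\im$, note that $\arg(1+w^d)$ is concave for $0\le d\theta\le\pi$. So the main term is at least $\arg(1+w^2)+\arg(1+w^3)-(\sqrt2-1)\theta$, which is least at an end of the arc. Also $\arg(1+w^d)$ has the sign of $\sin d\theta$, and its modulus is at most both $\arcsin r^d$ and $r^d|\sin d\theta|/(1-r^d)$.
\item For $\re(\cdot/\zeta)$, we have $\re A_1>.226$ and $\im A_1>.724-\pi/6>.2$. The costs come from $\ell_\eps(w^d)=w^d+O^*(e_d)$.
\end{itemize}
This proves the claim.

For $g=1,2,3$, a zero of $A_g$ is a zero of $v(1-v+v^2)$, $v(1-v)$, $v$, respectively. So Lemma \ref{lem:wind} applies to $G/A_g$. For $g=6$, the claim holds also at $\theta=0$ by the table, and at $\theta=180\dg$ because $-G(-r)>L_3(r)-.332>0$. By the argument principle, $G$ and $A_6$ have equally many zeros in $D$. The zeros of $A_6$ in $D$ are those of $v(v^3-v^2+2v-1)$, namely $0$ and $.5698\cdots$. So $G$ has exactly one zero in $D$ besides $0$, and it must be real.

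\smallskip\noindent\emph{Fourth case.}
Put $H(v)=G(v)/v^s$. By \eqref{eq:B}, we have $|H-1|\le B(r^s)+r^{t-s}(1+B(r^t))<1$ on $D$ unless $(s,t)$ is $(3,4)$ or $(2,3)$. In those two cases we may take $G=L_m-L_n$ by \eqref{eq:sym}, and we verify the hypothesis of Lemma \ref{lem:wind}.

If $(s,t)=(3,4)$, then $3\mid m$ and $2\mid n$, so
\[
\re H\ge.935-r\cos\theta-r^5|\cos3\theta|+r^7\cos5\theta-\tfrac1{12}\cos6\theta.
\]
This is positive. Indeed, it suffices to use $\cos5\theta\ge\cos6\theta\ge0$ on $[0,15\dg]$; $\cos\theta<.966$, $|\cos3\theta|\le r$, and $\cos6\theta\le0$ on $[15\dg,45\dg]$; and $\cos\theta\le r$ elsewhere.

If $(s,t)=(2,3)$, then
\[
H=1-r\zeta-\tfrac14\zeta^2+b_4\zeta^4-\tfrac1{32}\zeta^6+\tfrac r{12}\zeta^7+b_8\zeta^8+\sum_{j\ge10}b_j\zeta^j,
\]
where $-\frac7{24}\le b_4\le\frac5{24}$ and $-\frac1{20}\le b_8\le\frac1{80}$. The majorant $B$ gives $\sum_{j\ge10}|b_j|<.048$ and $\sum_{j\ge10}(j-4)|b_j|<.4$. On $(0,22.5\dg]$,
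\[
\frac{J_4(H)}{\sin4\theta}\ge1-\frac{13r}{12}\cdot\frac{\sin3\theta}{\sin4\theta}-\frac7{32}\cdot\frac{\sin2\theta}{\sin4\theta}-\frac1{80}-.1>.02,
\]
and this functional is also positive at $1$. The terms of $H$ beyond $\zeta^4$ are $O^*(.189)$. So on $[22.5\dg,45\dg]$ we have $-\im H>.447-\frac5{24}-.189>0$. On $[45\dg,90\dg]$ we have $-\im H>\frac12-\frac7{24}-.189>0$. For $\theta\ge90\dg$ we have $\re H>\frac34-\frac7{24}-.189>0$.
\end{proof}

\begin{cor}\label{cor:small}
If $m\ne n$, every nonreal root of $\Phi_m-\Phi_n$ has modulus greater than $1/\sqrt2$.
\end{cor}

\begin{proof}
On $D$ we have $|L_n|\le\sum_{d\text{ odd}}\ell(r^d)<2$ for all $n$. If $m,n>1$, it follows from \eqref{eq:Phi} that a root in $D$ is a zero of $L_m\pm L_n$. If $n=1$, a root would have $|\im(L_m\pm L_1)|\ge\pi$. This is impossible, since $|\im L_1|\le\pi/4$.
\end{proof}

\section{Large nonreal coincidences}\label{sec:large}

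In this section we prove Theorem \ref{thm:main}(c). We need some facts about $L_g$ for $g\mid6$ and $0\le\theta\le90\dg$. By \eqref{eq:re}, $\re L_g$ decreases for $g=1,2,3$. Also $\re L_6$ increases until $x=\frac34$, where it is less than $.837$, and then decreases. The derivatives of $\im L_g$ with respect to $\theta$, for $g=1,2,3,6$, are
\[
\frac{x-1}{3-2x},\qquad\frac{x+1}{3+2x},\qquad1-\frac{3+x}{4x^2+6x+3},\qquad\frac{3-x}{4x^2-6x+3}-1.
\]
So $\im L_g/\theta$ decreases for $g=1,2,3$, while $\im L_6/\theta$ increases on $(0,45\dg]$ and $\im L_6$ increases on $[45\dg,90\dg]$. Table \ref{tab:L} therefore gives bounds on each arc between its columns. In particular $|\im L_g|<.956$. Recall also from \eqref{eq:B} that $|L_n|<.764$ if $n$ is not squarefree.

\begin{table}[ht]
\small
\begin{tabular}{c|rrrrrrr}
$\theta$&$0$&$15\dg$&$30\dg$&$45\dg$&$60\dg$&$75\dg$&$90\dg$\\ \hline
$\re L_1$&1.228&1.005&.645&.347&.116&$-.063$&$-.203$\\
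$\re L_2$&.535&.526&.501&.458&.396&.312&.203\\
$\re L_3$&.792&.770&.704&.589&.419&.180&$-.144$\\
$\re L_6$&.232&.284&.442&.693&.832&.547&.144\\ \hline
$\im L_1/(2\theta)$&1.207&1.000&.706&.500&.362&.266&.196\\
$\im L_2/(2\theta)$&.207&.207&.206&.205&.203&.200&.196\\
$\im L_3/(2\theta)$&.387&.386&.382&.374&.362&.341&.304\\
$\im L_6/(2\theta)$&$-.185$&$-.170$&$-.118$&0&.203&.323&.304
\end{tabular}
\medskip
\caption{Values rounded to three places.}
\label{tab:L}
\end{table}

Let $m,n\ge3$ with $k=\phi(m)-\phi(n)>0$, so that $k$ is even. Put
\[
G=\log(\Phi_n/\Phi_m)=\mu(\rad(m))L_m-\mu(\rad(n))L_n.
\]
We call these two signed terms the \emph{summands} of $G$. The next two lemmas concern a point with $0<\theta\le90\dg$ at which
\begin{equation}\label{eq:bad}
\re G\ge\tfrac k2\log2.
\end{equation}
If $k\equiv2\pmod4$, then one of $m,n$ is $4$, $p^i$, or $2p^i$ for a prime $p\equiv3\pmod4$. We call that index \emph{simple}.

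\begin{lemma}\label{lem:A}
If \eqref{eq:bad} holds, then $k\theta+\im G>0$.
\end{lemma}

\begin{proof}
Suppose not, and let $K(Z)=\re Z-\im Z/(2\theta)$. Then $K(G)\ge\frac k2(1+\log2)>.846k$. We show that this is impossible.

The classical Cusa--Huygens inequality $3\sin y\le(2+\cos y)y$ for $y\ge0$, together with $\sin y/y\ge-1/\pi$, gives $|3\sin y/y-\cos y|\le2$. Taking $y=j\theta$, we deduce
\begin{equation}\label{eq:K}
|K(\zeta^j)|\le\max(1+j/6,\ j/2-1),
\end{equation}
and $|K(\zeta^5)|\le\frac53$ for $\theta\le15\dg$. Also $|K(Z)|\le(1+1/(4\theta^2))^{1/2}|Z|$. In the following array, $U$ bounds $|K(L_g)|$ for all $g\mid6$, $V$ bounds it for $g=1,2$, and $W$ bounds the sum of $\max_\eps|K(\ell_\eps(w^d))|$ over odd $d\ge5$:
\[
\begin{array}{c|cccc}
&(0,15\dg]&[15\dg,30\dg]&[30\dg,60\dg]&[60\dg,90\dg]\\ \hline
U&.469&.613&.837&.837\\
V&.329&.356&.385&.470\\
W&.870&.720&.461&.370
\end{array}
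\]
Here $U$ and $V$ come from Table \ref{tab:L}. The first value of $W$ comes from the bounds on monomials, and the others from the norm of $K$. In every column $U+V+W<1.69$.

If $m$ or $n$ is not squarefree, then $2\theta\le|\im G|<.956+.332+.764$, so $\theta<60\dg$. In that range,
\begin{equation}\label{eq:K2}
|K(L_N)|<.83\ \text{ if }q(N)\ge2,\qquad |K(L_N)|<.25\ \text{ if }q(N)\ge7.
\end{equation}
For $q(N)\ge3$ this follows from \eqref{eq:K} and the majorant $B$. For $q(N)=2$, use $\frac14\le\im L_4/(2\theta)\le\frac13$ and \eqref{eq:re}. If $\theta\le30\dg$, then $|K(L_4)|<.16$, and $|K(L_N-L_4)|<.49$ by \eqref{eq:K}. If $\theta\ge30\dg$, these two quantities are less than $.48$ and $.25$, the latter by \eqref{eq:tail}.

Each summand thus contributes less than $1.34$ to $K(G)$, which forces $k=2$. It remains to show that $K(G)<1.69$.

Suppose $m,n$ are both squarefree. A common odd prime factor $p$ would give $(p-1)(\phi(m/p)-\phi(n/p))=2$, so $p=3$ and $\phi(m/3)=2$, which is impossible. Hence $K(G)\le U+V+W$. If neither is squarefree, use \eqref{eq:K2}.

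Now let $\{m,n\}=\{a,N\}$, where only $a$ is squarefree. If $a$ is simple, then $|K(L_a)|\le\max(U,V+.25)\le.837$, which suffices. If $q(N)\ge7$, then $K(G)\le U+W+.25$. Otherwise $N\in\{4,9,18\}$ and $a\in\{5,10,15,30\}$. For $a\ne30$, Table \ref{tab:L} and \eqref{eq:K} give $|K(L_a)|\le.407+.402+.037<.85$. If $a=30$, then $m=30$ and its summand is $-L_{30}$. Since $K(L_6)>0$ for $\theta\le60\dg$, we have $K(-L_{30})<.44$.
\end{proof}

\begin{lemma}\label{lem:B}
If \eqref{eq:bad} holds and $k\theta+\im G\ge2\pi$, then $\{m,n\}$ is exceptional.
\end{lemma}

\begin{proof}
Since $|\im G|<2.58$ and $\re G<3.13$, we have $k\theta>3.7$ and $k\in\{4,6,8\}$. If $k=8$, then $\theta>15\dg$ and $\re G<2(1.006+.332)<4\log2$. If $k=6$, then $\theta>30\dg$ and the simple index contributes at most $.837$, so $\re G<2(.837)+.332<3\log2$. Thus $k=4$. For $\theta\le60\dg$ we have $|\im G|\le2(\pi/4+.332)$, and it follows that $\theta>57\dg$. In particular $\cos5\theta\ge0$.

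For squarefree $a$ and $g=\gcd(a,6)$, we now have
\begin{equation}\label{eq:PN}
\re L_a\le\re L_g+.018+.138,\qquad \re(-L_a)\le.203+.195+.138.
\end{equation}
In each bound the last two numbers account for $d=5$ and for $d\ge7$. Call a summand \emph{special} if it is $+L_a$ with $a$ squarefree and $6\mid a$. A summand that is not special has real part at most $\log2$, with equality possible only for the index $4$. This follows from \eqref{eq:re} and \eqref{eq:PN} for a squarefree index, and from Proposition \ref{prop:PRS} for any other. So by \eqref{eq:bad} one summand is special. Suppose that the other, say $Y$, is not.

If $\theta\le63\dg$, then $\sin7\theta>0$, $\im L_6<.53$, and $0<\im L_g<.79$ for all $g\mid 6$. Hence $\im G<(.53+.24)+(.79+.24)<2\pi-4\theta$, a contradiction.

If $\theta\ge63\dg$, then $\re L_6<.807$, and $\re L_g<.381$ for $g=1,2,3$. No odd $d\ge7$ divides both $m$ and $n$, since $\phi(d)\nmid4$. Therefore
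\[
\re G<\begin{cases}
.807+.381+2(.018)+.138&\text{if }Y=L_a,\ q(a)=1,\\
.807+.203+.018+.195+.138&\text{if }Y=-L_a,\ q(a)=1,\\
.807+.156+.411&\text{if }Y=\pm L_N,\ q(N)\ge3,\\
\frac32\log2+.156+.174&\text{if }Y=\pm L_N,\ q(N)=2.
\end{cases}
\]
The third line uses \eqref{eq:411}. The fourth uses $\re L_4<0$ and
\[
e^{-2\re(L_6-L_4)}=\tfrac18+(x-\tfrac12)^2(x^2-\tfrac12x+\tfrac14)\ge\tfrac18.
\]
All four bounds are less than $1.38$, contrary to \eqref{eq:bad}.

So both summands are special. Thus $m=6h$ and $n=6h'$ are squarefree, with $\mu(h)=1$, $\mu(h')=-1$, and $\phi(h)=\phi(h')+2$. Then $4\mid\phi(h)$, so $4\nmid\phi(h')$ and $h'$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
First let $m,n\ge3$ and $k=\phi(m)-\phi(n)\ge0$. If $k=0$, apply Corollary \ref{cor:small} to $1/z$. If $k>0$, a root with $|z|\ge\sqrt2$ gives a zero $1/z\in D$ of $H(v)=1-v^ke^{G(v)}$. Now $H(w)\in(-\infty,0]$ means that \eqref{eq:bad} holds and $k\theta+\im G\in2\pi\mathbb Z$. Lemmas \ref{lem:A} and \ref{lem:B} exclude this for $0<\theta\le90\dg$. Applied to $m^*,n^*$, they exclude it for $90\dg\le\theta<180\dg$. So $z$ is real by Lemma \ref{lem:wind}.

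Now let $n\le2$. The polynomial $\Phi_2-\Phi_1$ is constant. For $m=3,4,5,6$, the polynomials $\Phi_m-\Phi_1$ are
\[
z^2+2,\qquad z^2-z+2,\qquad(z^2+2z+2)(z^2-z+1),\qquad z^2-2z+2,
\]
and these give the four cases of equality. The corresponding $\Phi_m-\Phi_2$ are $z^2$, $z^2-z$, $z^2\Phi_3(z)$, and $z^2-2z$. For $m=10$, multiplying $\Phi_m-\Phi_n$ by $z+1$ gives $z^5-z^2+2$ or $z(z^4-z-2)$, and neither vanishes for $|z|\ge\sqrt2$.

For all other $m$ we have $|\Phi_m(z)|>1+\sqrt2$ on $|z|=\sqrt2$, so by Rouch\'e's theorem all roots lie inside this circle. Indeed, if $\phi(m)\ge8$, then $|\Phi_m(z)|\ge16e^{-1.57}>3$. For $m=8,9,18$ use the triangle inequality, and for $m=7,14$ use $\Phi_7(z)=(z^7-1)/(z-1)$. Finally $|\Phi_{12}(1/w)|^2=9-12u+16u^2\ge\frac{27}4$, where $u=1-\cos2\theta$.
\end{proof}

\section{The exceptional pairs}

By \eqref{eq:sym} it is enough to consider $m=6h$ and $n=6p$. Since $\phi(h)\ge24$, we have $p\ge23$ and $p\nmid h$. Let $\Sigma$ consist of $p$ and the divisors $d>1$ of $h$. For $v=1/z\in D$, the equation $\Phi_m(z)=\Phi_n(z)$ becomes
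\begin{equation}\label{eq:exc}
(z^2-z+1)^2=e^{T(v)},\qquad T(v)=\sum_{d\in\Sigma}\mu(d)L_6(v^d).
\end{equation}
If $T$ were $0$, the roots of $z^2-z+2$ would be solutions, and they have modulus exactly $\sqrt2$. The small term $T$ can move them outward, though not far.

\begin{prop}\label{prop:exc}
For an exceptional pair, every nonreal root has modulus less than $1.423$.
\end{prop}

\begin{proof}
Suppose $\sigma=|z|\ge1.423$. Conjugating if necessary, write $v=ye^{i\theta}$ with $y<.703$ and $0<\theta<\pi$. Put $\eta=e^{T/2}-1$. As a series in $v$, it is majorized coefficientwise by
\begin{equation}\label{eq:maj}
\exp\Bigl(\frac12\sum_{d\in\Sigma}v^d\bigl(1+B(v^d)\bigr)\Bigr)-1.
\end{equation}
The elements of $\Sigma$ are squarefree and coprime to $6$, so $|\eta|<.171$. By \eqref{eq:exc}, $z^2-z+1=\pm(1+\eta)$. The sign is $-$, since $|z^2-z|>\frac12$. Thus $z+2v=1-\eta v$, that is,
\begin{equation}\label{eq:polar}
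(\sigma+2/\sigma)\cos\theta=1-\re(\eta v),\qquad(\sigma-2/\sigma)\sin\theta=\im(\eta v).
\end{equation}
Using \eqref{eq:maj}, \eqref{eq:polar}, and $(\sigma+2/\sigma)^2=8+(\sigma-2/\sigma)^2$, we obtain
\[
\begin{array}{lll}
|\eta v|<.12,&66.5\dg<\theta<72\dg&\text{always},\\
|\eta v|<.0451,&68.3\dg<\theta<70.3\dg&\text{if }5\notin\Sigma,\\
|\eta v|<.0373,&68.48\dg<\theta<70.11\dg&\text{if }5,11\notin\Sigma.
\end{array}
\]
Also $\im(\eta v)>.0175\sin\theta$. This exceeds $.016$ always, and $.01627$ in the last line.

If $5\in\Sigma$, then \eqref{eq:maj} gives $\eta=\frac12\sum\mu(d)v^d+O^*(.145y^5)$. Since $\sin6\theta>.62$ and $\sin8\theta>-.6$, and since the terms with $d\ge11$ have $\sum y^{d-5}<.21$,
\[
\im(\eta v)<\tfrac12y^6(-.62+.6y^2+.21+.29)<.011.
\]

If $5\notin\Sigma$, let $\delta=1$ if $7\in\Sigma$ and $\delta=0$ otherwise. By \eqref{eq:maj},
\[
\eta v=\tfrac12\sum_{d\in\Sigma}\mu(d)v^{d+1}+\tfrac38\delta v^{15}+O^*(.0011),
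\]
and the error is $O^*(.0005)$ if $11\notin\Sigma$. Here $\sin15\theta<0$, and the terms with $d\ge13$ have $\sum y^{d-11}<.693$. If $11\in\Sigma$, then $\sin12\theta>.83$, so the negative contribution of $d=11$ outweighs all later $d$. This gives $\im(\eta v)<\frac12y^8\sin22.4\dg+.0011<.013$. If $11\notin\Sigma$, then
\[
\im(\eta v)<\tfrac12y^8\sin20.88\dg+\tfrac12(.693)y^{12}+.0005<.0162.
\]
Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The bounds follow from Corollary \ref{cor:small}, part (c), and Proposition \ref{prop:exc}. For the example take $h=91$ and $p=71$. Then \eqref{eq:exc} says that $F(z)=0$, where
\[
F(z)=\Phi_6(z)^2-\frac{\Phi_6(z^{-7})\Phi_6(z^{-13})\Phi_6(z^{-71})}{\Phi_6(z^{-91})}.
\]
At $z_0=.487-1.3351i$ the two terms are $1.0645-.0717i$ and $1.0642-.0718i$ to four places, and $|F(z_0)|<.0004$. Let $\lambda=2\Phi_6(z_0)\Phi_6'(z_0)$, so that $|\lambda|>5.5$. On the disc $|z-z_0|\le10^{-4}$, the derivative of the first term is within $.01$ of $\lambda$, and that of the second has modulus less than $.9$. Hence $|F(z)-\lambda(z-z_0)|<.0005<|\lambda(z-z_0)|$ on its boundary. By Rouch\'e's theorem $F$ has a zero in the disc. Since $|z_0|>1.4211$, this is a nonreal root of $\Phi_{546}-\Phi_{426}$ of modulus greater than $1.421$. Its negative is a root of $\Phi_{273}-\Phi_{213}$.
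\end{proof}

\section{Further remarks}

Conjecture 7.3 of \cite{PRS} predicts that only finitely many of the nonreal roots arising from coprime $m,n$ lie outside any given neighborhood of the unit circle. This too fails.

\begin{prop}\label{prop:coprime}
As $p$ runs over the primes, the nonreal roots of the polynomials $\Phi_p-\Phi_{12}$ have a limit point in the open unit disc.
\end{prop}

\begin{proof}
In that disc $\Phi_p(z)\to1/(1-z)$ locally uniformly, and
\[
1-(1-z)\Phi_{12}(z)=z^3\Phi_6(z-1/z).
\]
The two solutions of $z-1/z=e^{i\pi/3}$ have product $-1$, and they are neither real nor of modulus $1$. Let $z_1$ be the one in the disc. By Hurwitz's theorem, $\Phi_p-\Phi_{12}$ has roots tending to $z_1$. None equals $z_1$, because $\Phi_p(z_1)\ne1/(1-z_1)$.
\end{proof}

Two questions of sharpness are not settled here. We have not determined the infimum of the moduli of the nonreal roots, and we do not claim that it equals $1/\sqrt2$. Nor have we removed the prime $k$-tuples hypothesis from the argument in \cite{PRS} that the upper bound $2$ for real roots is optimal.

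\end{document}
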